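# Sharp bounds on the traversal time for electron tunneling in water

Claude

*Autonomous unpublished manuscript*

## Abstract

Simulations of thin water films indicate that the Büttiker-Landauer traversal time for deep tunneling is proportional to the film thickness, insensitive to the absolute electron energy, and lengthened by the water. We derive a general law for this time that applies to every bounded 3-dimensional barrier, with true scattering boundary conditions. For a thick barrier, and outside a small set of energies, the time per unit thickness lies between $m/\hbar\kappa$ and $\hbar\kappa/2\Delta$. Here $\kappa$ is the decay constant of the transmitted amplitude and $\Delta$ is the energy gap to the lowest barrier level. Neither bound can be improved, and an exact version holds at every thickness at the bottom of the electrode band. For statistically homogeneous water the time per unit thickness has a nonrandom limit. In the resonance regime we bound the measure of the energies at which the time is long.

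## 1. Introduction

The time during which a transmitted electron interacts with a barrier determines which motions of the barrier can affect it. Büttiker and Landauer[1,2,3] defined this *traversal time* through a clock that runs only inside the barrier. For a thick rectangular barrier of height $U_B$ and width $d$, and an electron of energy $E$, they found

$$\tau=\frac{md}{\hbar\kappa},\qquad \kappa=\hbar^{-1}\sqrt{2m(U_B-E)} .\qquad(1)$$

A convenient clock consists of two internal states with a barrier-localized coupling $\lambda$. If $T_1$ and $T_2$ are the probabilities of transmission in the initial state and in the other state, then

$$\tau=\lim_{\lambda\to0}\frac{\hbar}{|\lambda|}\sqrt{\frac{T_2}{T_1}} .\qquad(2)$$

Galperin, Nitzan and Peskin[4,5] evaluated Eq. (2) numerically for three and four monolayers of water. Well below the barrier top, $\tau$ was proportional to $d$, nearly independent of the configuration and of the absolute energy, and about 10% longer than in vacuum. Closer to the top it had peaks that tracked the lifetimes of cavity resonances. Analytical work has treated uniform molecular bridges[6] and coupled-channel models,[7] and general inequalities are known for phase, dwell and arrival times.[8]

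The closest mathematical results concern Brownian motion in an infinite periodic or ergodic potential. Schroeder[9] and Rueß[10] gave a variational formula for the decay rate of its Green's function. Rueß deduced that the squared rate is concave in the potential, that adding a positive constant raises it at least by the free-space amount, and that averaging the potential cannot lower it. These properties yield an infinite-medium analog of Eq. (3) below. They rest on positivity, however, whereas the amplitudes in Eq. (2) are complex and can interfere destructively at the electrode surfaces.

Here we treat the scattering problem itself, for an individual configuration of a finite film. The main result is

$$\frac{md}{\hbar\kappa}\;\lesssim\;\tau\;\lesssim\;\frac{\hbar\kappa d}{2\Delta},\qquad \kappa\equiv-\frac{\ln T}{2d},\qquad(3)$$

where $T$ is the transmission probability and $\Delta$ is the gap between $E$ and the lowest level of the barrier. The errors and exceptional energies are specified in Theorem 2. For a rectangular barrier both sides reduce to Eq. (1). The main step is to continue the amplitude analytically in the electrode energy, to a point where the electrodes are themselves barriers and no cancellation is possible.

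## 2. Model and method

The film fills the slab $\Omega$ given by $0<x<d$, with a periodic square cell of side $L$ in the parallel directions. The potential is $U_B+W(\mathbf r)$ in $\Omega$ and zero in the electrodes. The electron-water interaction $W$ is any real function with $|W|\le w$. The electron arrives along the normal, and transmission is summed over all final directions. This is the model of Ref. 4, with exact outgoing conditions in place of absorbing potentials. We set $\hbar=2m=1$ and fix a unit of length. Integrals over the cell are divided by $L^2$, so the constant function $1$ has unit norm.

Let $w_0$ be the lowest eigenvalue of $-\nabla^2+W$ in $\Omega$ with reflecting (Neumann) faces, or any lower bound for it with $w_0\ge-w$. Define

$$Q=-\nabla^2+W-w_0\ge0,\qquad E_c=U_B+w_0,\qquad \Delta=E_c-E .$$

*Deep tunneling* means $\Delta>0$. We use $E$ and $\Delta$ as independent variables and write $z$ for complex values of $\Delta$.

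Unless stated otherwise, $d\ge2$, $L\ge1$, and $\mathrm{Re}\,z$ lies in a fixed compact interval of $(0,\infty)$, enlarged slightly when necessary. Positive constants $C,c$ depend only on $w$ and the energy intervals. Constants $C_L,c_L$ may also depend on $L$. None depends on $d$ or on the configuration.

Eliminating the electrodes leaves the quadratic form

$$\int_\Omega\left(|\nabla\psi|^2+(W-w_0+z)|\psi|^2\right)+\langle\psi_0|\Lambda_E|\psi_0\rangle+\langle\psi_d|\Lambda_E|\psi_d\rangle ,\qquad \Lambda_E=(-\nabla_\parallel^2-E)^{1/2},\qquad(4)$$

where $\psi_0,\psi_d$ are the values on the two faces. The $E$ plane is cut along $[0,\infty)$, so that $\mathrm{Re}\,\Lambda_E\ge0$. Physical energies lie on the upper side of the cut.

The real part of (4) is at least $c\int_\Omega(|\nabla\psi|^2+|\psi|^2)$, and this integral controls the boundary values. Hence the $2\times2$ block operator $G(E,z)$ that maps sources on the faces to values on the faces satisfies $\|G\|\le C$ for all $E$. It is analytic in both variables, continuous up to the cut, and equal to its transpose. Let $K(E,z)$ be its block from face $0$ to face $d$, and put

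$$b(E,z)=\langle1|K(E,z)|1\rangle,\qquad A(z)=b(-1,z),\qquad B(z)=b(0,z).$$

An incident wave $e^{ikx}$, with $k=\sqrt E$, acts as the uniform source $-2ik$ on face $0$. The vector of flux-normalized transmission amplitudes is therefore

$$t=-2i\,(-k\,\mathrm{Im}\,\Lambda_E)^{1/2}K|1\rangle,\qquad T=\|t\|^2,\qquad 2k|b|\le\|t\|\le2k\|K\| .\qquad(5)$$

The even and odd combinations of the clock states see the gaps $\Delta\pm\lambda$. The amplitudes behind $T_1$ and $T_2$ are thus $\frac12[t(\Delta+\lambda)\pm t(\Delta-\lambda)]$, and Eq. (2) becomes

$$\tau=\|\partial_\Delta t\|/\|t\| .\qquad(6)$$

We use two standard facts.[11]

* *Positivity.* For $E<0$, the Feynman-Kac formula expresses the Green's function as a sum over paths with positive weights. For real $z$, a positive source generates a positive solution $u_z$, which decreases when the potential is raised. For complex $z$ we have $|u_z|\le u_{\mathrm{Re}\,z}$. Moreover, $\ln b$ is a convex functional of the potential. Letting $E\to0$ shows that $A\le B$ and that $\ln B$ is convex in $\Delta$.
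* *Harnack's inequality.* A positive solution in a unit ball varies by at most a factor $C$ in the concentric ball of half the radius.

Three lemmas connect the positive problem with the scattering problem.

**Lemma 1.** *For all $E$ in the cut plane, including the cut,*

$$\|K(E,z)\|\le C(1+|E|)\,\|K(-1,z)\|,\qquad \|K(-1,z)\|\le CL^2A(\mathrm{Re}\,z).\qquad(7)$$

*In particular $A\le B\le CL^2A$ for real $z$.*

*Proof.* Let $G_*=G(-1,z)$, and let $D$ act as $\Lambda_E-\Lambda_{-1}$ on each face. Then $\|D\|\le|E+1|^{1/2}$, and the Dyson equations read $(1+G_*D)G=G_*=G(1+DG_*)$. Let $\sigma$ be $+1$ on one face and $-1$ on the other. Since $\sigma$ commutes with $D$,

$$(1+G_*D)[\sigma,G](1+DG_*)=[\sigma,G_*].$$

Inverting the outer factors gives

$$[\sigma,G]=(1-GD)\,[\sigma,G_*]\,(1-DG).\qquad(8)$$

Because $\|[\sigma,G]\|=2\|K\|$, this proves the first bound.

For real $z$, the row and column integrals of the positive kernel $K(-1,z)$ are values of positive solutions, with cell average $A$. By Harnack's inequality their maxima are at most $CL^2A$. Schur's test gives the second bound, and positivity extends it to complex $z$. ∎

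The next lemma uses the contraction property of positive operators under a small complex perturbation, an idea developed by Ruelle and Rugh.[12]

**Lemma 2.** *If $|\mathrm{Im}\,z|<c_L$, then $A(z)\neq0$ and $\|K(-1,z)\|\le C_L|A(z)|$.*

*Proof.* Put $\Delta=\mathrm{Re}\,z$ and $\delta=|\mathrm{Im}\,z|$. Let $u_z$ be the solution at $E=-1$ generated by a positive source of unit mass on face $0$. Choose planes $0=x_0<x_1<\dots<x_n=d$ with spacings between 1 and 2, and let $g_j=u_z/u_\Delta$ on plane $x_j$.

For real $z$, the Green's function between planes $x_0$ and $x_1$ lies between two positive constants. This holds for its average, by coercivity and by comparison with a constant potential, and then pointwise by Harnack's inequality. Cauchy's estimate therefore gives $\|g_1-1\|_\infty\le C_L\delta$.

For $j\ge1$, let $P_j(z)$ map data on plane $x_j$ to the value on plane $x_{j+1}$ of the solution that decays to the right. Since $P_j(\Delta)u_\Delta=u_\Delta$, Harnack's inequality and positivity bound $P_j(z)$ in the supremum norm. Hence $\|P_j(z)-P_j(\Delta)\|\le C_L\delta$, and

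$$g_{j+1}=\Pi_jg_j+e_j,\qquad \Pi_jg=P_j(\Delta)(u_\Delta g)/u_\Delta,\qquad \|e_j\|_\infty\le C_L\delta\|g_j\|_\infty .$$

The operator $\Pi_j$ takes weighted averages. By Harnack's inequality its weights at any two points agree within a factor $C_L$. It therefore shrinks the diameter of the range of $g$ by a factor $1-q$, with $q=q(L)\in(0,1)$. The ratios $\theta_j=\mathrm{diam}(g_j)/\|g_j\|_\infty$ then satisfy

$$\theta_{j+1}\le\frac{(1-q)\theta_j+2C_L\delta}{1-\theta_j-C_L\delta}.$$

For small $\delta$, induction gives $\theta_j\le q/4$ and $g_j\not\equiv0$ for all $j$. On the far face, consequently, $0<\sup|u_z|\le C_L|\int u_z|$.

Apply this first to a point source on face $0$, and then, with the faces exchanged, to the uniform source on face $d$. The two inequalities together bound the kernel of $K(-1,z)$ by $C_L|A(z)|$. ∎

**Lemma 3.** *Let $f$ be analytic and vector valued in $|z-z_0|<h'$, with $z_0$ real. Suppose that $\|f\|\le e^n\|f(z_0)\|\neq0$ there, with $n\ge1$. For $h<h'$ and $y>0$, the real points of $[z_0-h,z_0+h]$ at which $\|f'\|>y\|f\|$ have total length at most $Cn/y$. Here $C$ depends only on $h'/h$.*

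*Proof.* First let $f$ be scalar. By Jensen's formula it has at most $Cn$ zeros $\zeta_j$ in an intermediate disc. Dividing by their Blaschke product and applying the Borel-Carathéodory inequality gives $f'/f=\sum_j(z-\zeta_j)^{-1}+O(n/h)$ on the interval. A sum of $p$ such terms exceeds $y$ in modulus on a real set of length at most $Cp/y$, wherever the $\zeta_j$ lie.[13] This proves the claim for $y\ge Cn/h$, and for smaller $y$ it is trivial.

For vector $f$, let $f_\xi=\xi\cdot f$, where $\xi$ is a standard complex Gaussian vector. The maximum of $|f_\xi|^2$ on an intermediate disc is at most a constant times its average over a larger circle. By Markov's inequality, with probability at least $0.9$ this maximum is at most $Ce^{2n}|f_\xi(z_0)|^2$, and the scalar result applies. At any given point where $\|f'\|>y\|f\|$, we have $|f_\xi'|>y|f_\xi|/10$ with probability at least $0.8$. Both events thus occur with probability at least $0.7$. Integrating over these points completes the proof. ∎

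## 3. Results

We begin at the bottom of the electrode band. As $E\to0$ at fixed $\Delta$, only the normal channel remains open, and Eq. (6) tends to

$$\tau_b(\Delta)=-B'(\Delta)/B(\Delta).$$

Let $b_0,b_d$ be the diagonal counterparts of $b$, with source and observation on the same face. The reflection amplitudes at the two faces satisfy $1+r_{0,d}=-2ikb_{0,d}$. We define the attenuation

$$\Theta=\tfrac12\ln\frac{b_0b_d}{b^2}\bigg|_{E=0}=\lim_{E\to0}\tfrac12\ln\frac{|1+r_0|\,|1+r_d|}{T}.$$

**Theorem 1.** *For every $d>0$, $L>0$, $\Delta>0$ and every configuration,*

$$\frac{d^2}{2\Theta}\le\tau_b\le\frac{\Theta+2}{2\Delta}.\qquad(9)$$

*Proof.* We work at $E<0$, with the same definitions of $\tau_b$ and $\Theta$, and then let $E\to0$. Let $V$ be the total potential minus $E$. Let $u$ and $v$ be the decaying positive solutions on the whole cylinder of

$$(-\nabla^2+V)u=\delta(x),\qquad(-\nabla^2+V)v=\delta(x-d).$$

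Then $b=\int_{x=d}u=\int_{x=0}v$ and $b\tau_b=\int_\Omega uv$. The function $\varphi=\frac12\ln(v/u)$ is bounded, by the maximum principle outside $\Omega$. The current

$$\mathbf j=u\nabla v-v\nabla u=2uv\nabla\varphi$$

has divergence $v\delta(x)-u\delta(x-d)$, so it carries the flux $b$ through every cross section of $\Omega$. Integration by parts, followed by Jensen's inequality on each face, gives

$$\int uv|\nabla\varphi|^2=\frac14\int_{x=d}u\ln\frac vu+\frac14\int_{x=0}v\ln\frac uv\le\frac{b\,\Theta}{2}.\qquad(10)$$

By the Cauchy-Schwarz inequality,

$$(bd)^2=\Big(\int_\Omega j_x\Big)^2\le4\int_\Omega uv\int uv|\nabla\varphi|^2\le2b^2\tau_b\Theta ,$$

which is the lower bound.

Next let $\alpha=\sqrt{uv}$, so that $|\nabla\alpha|^2=\nabla u\cdot\nabla v+uv|\nabla\varphi|^2$. We have $Q\ge0$, $V>0$ outside $\Omega$, and $\int(\nabla u\cdot\nabla v+Vuv)=b$. Hence

$$\Delta\, b\tau_b=\Delta\int_\Omega\alpha^2\le\int\left(|\nabla\alpha|^2+V\alpha^2\right)\le b+\frac{b\,\Theta}{2}. \qquad ∎$$

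This argument is a finite-film counterpart of the variational formula of Refs. 9 and 10, with $uv$ and $\mathbf j$ as the density and the current.

We also need the size of $\Theta$. Let $\bar W$ be the volume average of $W$, and put $\bar\kappa^2=\Delta+\bar W-w_0=U_B+\bar W-E$. Start from the uniform potential $V=\bar\kappa^2$, for which $b=e^{-\bar\kappa d}/2\bar\kappa$ and $uv$ is constant in $\Omega$. Adding $W-\bar W$ in $\Omega$ has no first-order effect on $\ln b$, so by convexity it cannot decrease $b$. Lowering $V$ to zero outside $\Omega$ increases $b$ further. Thus $B\ge e^{-\bar\kappa d}/2\bar\kappa$.

The quantities $b_0,b_d$ are at most $\|G\|\le C$, and they are at least their value for the constant potential $\Delta+2w$. Combining these facts with Eq. (9), we obtain

$$|\Theta+\ln B|\le C,\qquad d\sqrt\Delta-1\le\Theta\le\bar\kappa d+C,\qquad cd\le\tau_b\le Cd .\qquad(11)$$

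We now turn to positive energies, at which many channels are open. Fix compact intervals $J$ and $I=[\Delta_-,\Delta_+]$ in $(0,\infty)$, and let $\ell=1+\ln L$.

**Theorem 2.** *Let $0<\epsilon<1$, and consider either of two situations.*

*(A) The cell and the barrier height are fixed, with $E_c>\max J$. The energy $E$ ranges over $J$, and $\eta=e^{C_L/\epsilon}/d$.*

*(B) The cell is arbitrary. The pair $(E,\Delta)$ ranges over $J\times I$, and $\eta=(C/\epsilon)\sqrt{\ell/d}$.*

*Suppose that $\eta\le\frac12$. For every configuration, outside a set of length (A) or area (B) at most $\epsilon$,*

$$|\tau-\tau_b(\Delta)|\le\eta\tau_b,\qquad\left|\tfrac12\partial_\Delta\ln T+\tau_b(\Delta)\right|\le\eta\tau_b,\qquad(12)$$

$$(1-\eta)\frac{d}{2\kappa}\le\tau\le(1+\eta)\frac{\kappa d}{2\Delta},\qquad\kappa=-\frac{\ln T}{2d},\qquad(13)$$

$$1-\eta\le\frac{\tau}{\bar\tau}\le(1+\eta)\frac{U_B+\bar W-E}{\Delta},\qquad\bar\tau=\frac{d}{2\bar\kappa}.\qquad(14)$$

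*Proof.* It suffices to show that, outside the exceptional set,

$$\|\partial_\Delta t+\tau_bt\|\le c\,\eta d\,\|t\|,\qquad\big|\ln(\|t\|/B)\big|\le c\,\eta d ,\qquad(15)$$

where $c$ can be made small by enlarging the constant in $\eta$. The first inequality gives Eq. (12), because $\tau_b$ is of order $d$. The second, with Eq. (11), gives $\kappa d=\Theta+O(c\eta d)$. Equations (13) and (14) then follow from Eqs. (9) and (11).

In both cases we use the Poisson-Jensen inequality. For a bounded analytic function $F$, the boundary average of $\ln|F|$ with respect to the harmonic measure of an interior point is at least $\ln|F|$ at that point.

*Case (A).* By Lemmas 1 and 2, $K(E,z)/A(z)$ is bounded by $C_L$ for bounded $E$ and $|\mathrm{Im}\,z|<c_L$. Cauchy's estimate gives

$$\|\partial_\Delta K-(A'/A)K\|\le C_LA$$

for real $\Delta$. At $E=0$ this yields $|\tau_b+A'/A|\le C_L$, since $B\ge A$. At physical energies it therefore yields

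$$\|\partial_\Delta t+\tau_bt\|\le C_LA .\qquad(16)$$

To bound $\|t\|$ from below, consider

$$F(E)=b(E,E_c-E)/A(E_c-E).$$

Take a thin rectangle that contains $-1$ and $J$ and lies to the left of $E_c$, and slit it along the positive axis. There $F$ is analytic, $|F|\le C_L$, and $F(-1)=1$. The harmonic measure of the point $-1$ has a density bounded below on the upper side of $J$. Hence $\int_J\big|\ln|F|\big|\,dE\le C_L$, and $|F|\ge e^{-C_L/\epsilon}$ outside a set of length $\epsilon$. Since $2kA|F|\le\|t\|\le C_LA$ and $A\le B\le C_LA$, Eq. (15) follows from Eq. (16).

*Case (B).* At fixed $\Delta$, Lemma 1 shows that

$$\frac{b(k^2,\Delta)}{CL^2A(\Delta)(k+i)^2}$$

has modulus at most 1 in the upper half of the $k$ plane. At $k=i$ its modulus is $1/(4CL^2)$. The Poisson-Jensen inequality, Eq. (5) and Lemma 1 give

$$\int_J\big|\ln(\|t\|/B)\big|\,dE\le C\ell .\qquad(17)$$

By Markov's inequality, the second part of Eq. (15) holds outside an area $\epsilon/2$.

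For the first part, let $h=\sqrt{\ell/d}$, which is small because $\eta\le\frac12$. Cover $I$ by at most $C/h$ intervals $I_j=[z_j-h,z_j+h]$ with centers spaced by $2h$. Since $\ln B$ is convex, $\tau_b$ is nonincreasing. Its variations

$$\omega_j=\tau_b(z_j-2h)-\tau_b(z_j+2h)\ge0$$

form a telescoping sum, so $\sum_j\omega_j\le Cd$ by Eq. (11). Define

$$f_j(z)=t(E,z)\,e^{\tau_b(z_j)(z-z_j)} .$$

In the disc $|z-z_j|<2h$, Lemma 1 gives

$$\|f_j(z)\|\le CL^2B(\mathrm{Re}\,z)\,e^{\tau_b(z_j)(\mathrm{Re}\,z-z_j)}\le CL^2B(z_j)\,e^{2h\omega_j}.$$

Lemma 3 therefore applies with

$$n_j(E)=1+2h\omega_j+\ln\frac{CL^2B(z_j)}{\|t(E,z_j)\|},$$

and Eq. (17) gives $\int_Jn_j\,dE\le C(\ell+h\omega_j)$. It follows that $\|\partial_\Delta t+\tau_b(z_j)t\|\le y\|t\|$ on $J\times I_j$, except on an area $C(\ell+h\omega_j)/y$.

On $I_j$ we have $|\tau_b-\tau_b(z_j)|\le\omega_j$, and the strips with $\omega_j>y$ have total area at most $Chd/y$. Summing over $j$, we find that $\|\partial_\Delta t+\tau_bt\|\le2y\|t\|$ except on an area

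$$C(\ell/h+hd)/y=2C\sqrt{\ell d}/y .$$

Choosing $y$ to make this area $\epsilon/2$ completes the proof. ∎

In ordinary units, Eq. (13) is Eq. (3). In case (A) the absolute error is bounded independently of the thickness. In case (B) the relative error vanishes even when the cell grows with $d$, provided that $\ln L=o(d)$.

Two of the numerical observations of Ref. 4 now have general counterparts. First, by Eq. (12) the leading part of $\tau$ depends on the gap alone, and not on the absolute energy. Second, *to leading order no barrier is crossed faster than the rectangular barrier with the same transmission exponent, or the one with the same mean height.* In particular, water that lowers the decay constant from its vacuum value $\kappa_0$ to $\kappa$ must lengthen the time by at least the factor $\kappa_0/\kappa$.

As an illustration, suppose that $T\propto e^{-\beta d}$ with $\beta=1\,$Å$^{-1}$. Equation (3) then requires at least $0.17$ fs per Å in a thick film. If $\Delta=0.5$ eV, it allows at most $0.33$ fs per Å.

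**Proposition.** *For any $\kappa^2\ge\Delta>0$, every value of $\tau/d$ between $1/2\kappa$ and $\kappa/2\Delta$ is approached by thick barriers whose decay constants and gaps approach $\kappa$ and $\Delta$.*

*Proof.* Choose $\mu\in[1,\kappa^2/\Delta]$ and put $\Delta'=\kappa^2/\mu\ge\Delta$. Let $\chi$ be a smooth positive function of period 1 with $\chi(0)=1$, $\chi'(0)=0$ and $\int_0^1\chi^2\int_0^1\chi^{-2}=\mu$. Consider the periodic potential

$$V(x)=\Delta'+\frac{\chi''(x/a)}{a^2\chi(x/a)} .$$

The substitution $\psi=\chi f$ gives $(\chi^2f')'=\Delta'\chi^2f$. The transfer matrix over one period has positive entries and trace $2+a^2\mu\Delta'+O(a^4)$, analytically in $\Delta'$. As $a\to0$, its growth rate $\gamma$ per unit length therefore satisfies $\gamma\to\kappa$ and $\partial\gamma/\partial\Delta'\to\mu/2\kappa$.

Build the barrier from a flat piece with $V=\Delta$ and length $\sqrt d$, followed by whole periods. Neumann bracketing and a trial function in the flat piece show that its gap tends to $\Delta$. The quantity $1/B$ is an off-diagonal entry of the product of the positive transfer matrices, so $-d^{-1}\ln B\to\gamma$. By concavity, $\tau_b/d\to\partial\gamma/\partial\Delta'$. Theorem 2 transfers these limits to $\kappa$ and $\tau/d$ at positive energies. Now let $a\to0$. The values $\mu/2\kappa$ cover the stated interval. ∎

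Equation (3) is thus the complete constraint that $\kappa$ and $\Delta$ place on the time. For random water we can also prove strict proportionality to $d$ and independence of the configuration.

**Corollary.** *Fix $L$. Let $W$ be a bounded random potential on the infinite cylinder, stationary and ergodic under $x\to x+1$, and let $d$ be an integer. Let $w_0$ be a nonrandom lower bound for the levels of all sufficiently thick slabs. Then there is a nonrandom concave function $\kappa_\infty(\Delta)$ such that, with probability one, in situation (A),*

$$\kappa\to\kappa_\infty(\Delta),\qquad\tau/d\to\kappa_\infty'(\Delta)\qquad(d\to\infty),\qquad(18)$$

*in measure on $J$.*

*Proof.* Write $\asymp$ for equality within factors $C_L$. In the infinite medium $V=W-w_0+\Delta$, let $u_i$ be generated by a uniform unit source on the plane $x=i$, and let $g(i,j)$ be its average on the plane $x=j$. As in Lemma 2, $g(j,j+1)\asymp1$. For $i<j$, Harnack's inequality gives $u_i\asymp g(i,j)u_j$ on the plane $x=j+1$, and positivity extends this to $x>j+1$. Hence $g(i,n)\asymp g(i,j)g(j,n)$ for $i<j<n$. By the subadditive ergodic theorem,[14] $-d^{-1}\ln g(0,d)$ has a nonrandom limit $\kappa_\infty$.

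To compare $g(0,d)$ with $B$, eliminate the two half-infinite continuations of the film. Each replaces $\Lambda_{-1}$ in Eq. (4) by a nonnegative operator $\Lambda$. Let $\psi$ and $\psi_*$ be the decaying extensions of a boundary function $f$ for the potentials $V$ and $1$. Then

$$\langle f|\Lambda-\Lambda_{-1}|f\rangle=\int(V-1)\bar\psi_*\psi,\qquad\|\psi_*\|\le\|f\|,\qquad\|\psi-\psi_*\|\le\|V-1\|_\infty\|f\|/\Delta .$$

So $\Lambda-\Lambda_{-1}$ is bounded, and Eq. (8) applies in both directions. With Harnack's inequality this gives $g(0,d)\asymp A\asymp B$.

The concave functions $-d^{-1}\ln B$ thus converge almost surely at all rational $\Delta$, and hence at all $\Delta>0$. Their derivatives $\tau_b/d$ converge except at countably many points. Equations (12) and (15) now give Eq. (18). ∎

We finally consider the resonance regime, in which $\Delta$ may be negative. At an isolated resonance the time is known to be of the order of the lifetime.[5] The following bound does not require the resonances to be isolated.

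**Theorem 3.** *Let $N$ be the number of eigenvalues of $Q$ below $M=\Delta_++1$. For every configuration and every $y>0$,*

$$\mathrm{area}\{(E,\Delta)\in J\times[-\Delta_+,\Delta_+]:\ \tau>y\}\le C\,\frac{N+d+\ell}{y}.\qquad(19)$$

*Proof.* Let $P$ project on these $N$ eigenfunctions. Since $Q+MP\ge M$, adding $MP$ to the form (4) gives a resolvent $\tilde R$ that is analytic and uniformly bounded for $\mathrm{Re}\,z>\frac12-M$. The original resolvent is

$$R=\tilde R+M\tilde RP(1-X)^{-1}P\tilde R,\qquad X=MP\tilde RP ,$$

where $X$ is an $N\times N$ matrix with $\|X\|\le2M$. Put $\mathcal D=\det(1-X)$. Both $\mathcal D$ and $\mathcal D(1-X)^{-1}$ are bounded by $(1+2M)^N$. Hence $\mathcal D$ and $\mathcal Dt$ are analytic and bounded by $C^{N+1}$.

At $z=\Delta_+$ the matrix $(1-X)^{-1}=1+MPRP$ has norm at most $C$, so $|\mathcal D|\ge C^{-N}$. At the same point, Eqs. (11) and (17) give $\int_J\ln(1/\|t\|)\,dE\le C(d+\ell)$. Apply Lemma 3 to $\mathcal D$ and to $\mathcal Dt$, with $z_0=\Delta_+$, $h=2\Delta_+$ and $h'=h+\frac12$. Integrating over $E$ and using

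$$\tau\le\frac{\|(\mathcal Dt)'\|}{\|\mathcal Dt\|}+\left|\frac{\mathcal D'}{\mathcal D}\right|$$

gives Eq. (19). ∎

The power $1/y$ is that of a single narrow resonance, near which $\tau\approx|E-E_r|^{-1}$. Taking $y$ to be a vibrational period, Eq. (19) limits the range of energies in which the traversal time reaches that period, by a count of the low-lying barrier levels.

To summarize, the deep tunneling behavior seen in two simulated films extends to arbitrary bounded 3-dimensional barriers, and the traversal time is confined to the optimal interval (3). Theorem 1 is exact at any thickness. Theorem 2 is asymptotic, its exceptional set depends on the configuration, and we have not evaluated its constants. It therefore does not predict the particular ratio 1.1 found for three and four monolayers. All results refer to static water, and the inelastic effects of nuclear motion[15] remain outside their scope.

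## References

1. M. Büttiker and R. Landauer, Phys. Rev. Lett. **49**, 1739 (1982).
2. M. Büttiker, Phys. Rev. B **27**, 6178 (1983).
3. R. Landauer and T. Martin, Rev. Mod. Phys. **66**, 217 (1994).
4. M. Galperin, A. Nitzan and U. Peskin, J. Chem. Phys. **114**, 9205 (2001).
5. U. Peskin, M. Galperin and A. Nitzan, *Traversal times for resonant tunneling*, arXiv:cond-mat/0207019.
6. A. Nitzan, J. Jortner, J. Wilkie, A. L. Burin and M. A. Ratner, J. Phys. Chem. B **104**, 5661 (2000).
7. P. Guo, V. Gasparian, A. Pérez-Garrido and E. Jódar, arXiv:2407.17981.
8. J. G. Muga, I. L. Egusquiza, J. A. Damborenea and F. Delgado, arXiv:quant-ph/0206181; J. Kiukas, A. Ruschhaupt and R. F. Werner, arXiv:0907.1792; M. Han, arXiv:2612.15710.
9. C. Schroeder, J. Funct. Anal. **77**, 60 (1988).
10. J. Rueß, arXiv:1308.4351; arXiv:1404.1273, Secs. 2 and 3.
11. B. Simon, Bull. Amer. Math. Soc. **7**, 447 (1982); D. Gilbarg and N. S. Trudinger, *Elliptic Partial Differential Equations of Second Order* (Springer, 1983), Chap. 8.
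12. D. Ruelle, Adv. Math. **32**, 68 (1979); H. H. Rugh, Ann. of Math. **171**, 1707 (2010).
13. L. H. Loomis, Bull. Amer. Math. Soc. **52**, 1082 (1946); F. L. Nazarov, St. Petersburg Math. J. **5**, 663 (1994). The estimate also follows from Kolmogorov's weak-type inequality for the Hilbert transform, applied to sums of Poisson kernels.
14. J. F. C. Kingman, Ann. Probab. **1**, 883 (1973).
15. M. Galperin and A. Nitzan, J. Chem. Phys. **115**, 2681 (2001).
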